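# Ring formula for the error of nonequilibrium evolution thermodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetric kinetic equations of nonequilibrium evolution thermodynamics are derived from a driven model of $N$ defect sites. The interaction matrix $J$ is only assumed to have its spectrum bounded above. The error of the equations is bounded on both sides by the ring sum $\sum\lambda^2/(1+|\lambda|)$ over the eigenvalues of $J$. For nondegenerate rates, the equations are therefore asymptotically exact if and only if $\operatorname{tr}|J|=o(N)$. Above the mean-field critical temperature the bounds are uniform in time and hold in the driven steady state.

PACS numbers: 05.70.Ln; 05.50.+q; 61.72.Cc

## I. INTRODUCTION. AN EXAMPLE FROM THE THEORY OF ELECTROLYTES

Let defects on $N$ sites interact through a symmetric matrix $J$ with zero diagonal. Energies are measured in units of $kT$, and positive eigenvalues $\lambda$ of $J$ mean attraction. Let $v$ be the variance of the occupation of a free site. For Gaussian equilibrium fluctuations, an eigenmode has variance $v/(1-v\lambda)$. Since $\sum\lambda=0$, correlations lower the energy by

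$$
\frac12\sum_\lambda\frac{v^2\lambda^2}{1-v\lambda}. \tag{1}
$$

This is the familiar ring sum [1]. A weak mode enters it quadratically, but a strongly repulsive mode is screened and enters only linearly. For charges $q$ in three dimensions, (1) is of order $Nq^3$, while $\operatorname{tr}J^2$ grows as $N^{4/3}$.

The example is only heuristic. We shall prove that the same rule gives the error of defect kinetics, with no Gaussian approximation and far from equilibrium.

Metlov [2] proposed two equivalent kinetic equations, one for the density of defects and one for their energy, together with a maximum principle for a shifted internal energy. He assumed the mean-field approximation. The general steady state and the extension to arbitrarily distributed defects were left to a microscopic theory. The later extensions to several defect types [3] are also phenomenological.

The closest rigorous results on mean-field kinetics use the sum of squared couplings.

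- Keliger and Ráth [4] treat nonnegative symmetric rate matrices of bounded operator norm, on finite time intervals. The mean error vanishes for all processes with a given matrix exactly when this sum is $o(N)$.
- Lacker, Yeung and Zhou [5] bound relative entropies for diffusions with nonnegative weights and bounded row sums. They show sharpness in a Gaussian example.

These hypotheses exclude both elastic and Coulomb interactions of fixed strength in a large crystal. Coulomb forces have been treated by the modulated energy method for identical particles with coupling $1/N$ [6]. Spectral estimates for general matrices [7] and the Debye–Hückel law [8] are known in equilibrium.

Here the couplings may have either sign, and neither their row sums nor their operator norm need be bounded. The upper and lower bounds match for each individual matrix. The main result is Eq. (26).

## II. PRINCIPLE OF MAXIMUM OF SHIFTED INTERNAL ENERGY

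Let $n_i\in\{0,1\}$ indicate a defect on site $i$. The internal energy and the vector of defect energies are

$$
U(n)=U_0+u_0\cdot n-\tfrac12\,n\cdot Jn,\qquad u=\nabla U=u_0-Jn. \tag{2}
$$

The vector $u_0$ is arbitrary. The sites may be of different types and may be placed regularly or at random. Apart from symmetry and $J_{ii}=0$, our only assumption on $J$ is that **its eigenvalues do not exceed a constant $K>0$**. The matrix $Q=2K-J$ then satisfies

$$
Q\ge K,\qquad |J|\le Q,\qquad Q_{ii}=2K, \tag{3}
$$

where $|J|=(J^2)^{1/2}$. We define

$$
G=JQ^{-1}J,\qquad \Gamma=\operatorname{tr}G=\sum_\lambda\frac{\lambda^2}{2K-\lambda}. \tag{4}
$$

Up to factors depending only on $K$, this is $\sum\lambda^2/(1+|\lambda|)$.

Each site is redrawn at unit rate, and is then occupied with probability $p_i(u_i)$, where

$$
p_i(u)=\frac{\theta_i}{1+e^{u}}+(1-\theta_i)\varphi_i,\qquad 0<\theta_i\le1,\quad 0\le\varphi_i\le1. \tag{5}
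$$

The first term is Glauber's thermal kinetics. The second describes athermal events caused by irradiation or deformation [9], and in general breaks detailed balance. Differentiation and the concavity of $p(1-p)$ give

$$
0<-p_i'\le p_i(1-p_i),\qquad |p_i''|\le|p_i'|\le L\equiv\tfrac14\max_i\theta_i. \tag{6}
$$

We put $\kappa=LK$. For thermal kinetics and $K=\lambda_{\max}$, the value $\kappa=1$ is the mean-field critical temperature.

Initially the sites are independent, with means $x_i(0)\in(0,1)$. We compare the process with the solution of

$$
\dot x=p(\bar u)-x,\qquad \bar u=u_0-Jx. \tag{7}
$$

Introduce the deviations

$$
\xi=n-x,\qquad y=J\xi=\bar u-u,\qquad \delta=p(u)-p(\bar u).
$$

The exact dynamics is

$$
d\xi=(\delta-\xi)\,dt+dM. \tag{8}
$$

The martingales $M_i$ jump by $\pm1$, never simultaneously, at the rates

$$
c_i=n_i[1-p_i(u_i)]+(1-n_i)p_i(u_i)\le1 .
$$

For a symmetric matrix $A$, the jumps therefore add $\sum_iA_{ii}\langle c_i\rangle$ to the time derivative of $\langle\xi\cdot A\xi\rangle$. This term vanishes for $A=J$.

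Following [2], we shift the internal energy to $\mathbf U(n)=U(n)-\bar u\cdot n$. Its mean deficit is

$$
\Delta\equiv\mathbf U(x)-\langle\mathbf U(n)\rangle=\tfrac12\langle\xi\cdot J\xi\rangle. \tag{9}
$$

Up to sign, this is a lattice form of the modulated energy [6]. From (8),

$$
\dot\Delta=-2\Delta+D,\qquad D=\langle y\cdot\delta\rangle,\qquad \Delta(0)=0. \tag{10}
$$

By (6), $\delta_i$ has the sign of $y_i$, and

$$
\langle|\delta|^2\rangle\le LD. \tag{11}
$$

Hence $\Delta\ge0$ at all times. A nonzero $J$ with zero trace is indefinite, so $x$ is only a saddle point of $\mathbf U$. The maximum principle nevertheless holds on average for every interaction.

The deficit also measures the error of (7). For the defect energies we use

$$
Y=\sum_i\langle h(u_i-\bar u_i)\rangle,\qquad h(y)=\min(y^2,|y|).
$$

Call the solution *nondegenerate* at a given time if

$$
|p_i'(\bar u_i)|\ge\alpha>0\quad\text{for all } i. \tag{12}
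$$

This holds when the $\bar u_i$ are bounded and the $\theta_i$ are bounded below. By (6), it implies $|p_i'(u_i)|\ge\alpha e^{-|y_i|}$ and $|\delta_i|\ge\alpha(1-e^{-|y_i|})$. Also $|\delta_i|\le\min(|y_i|,1)$ and $c_i\ge|p_i'(u_i)|$. Therefore

$$
\frac\alpha2\,Y\le D\le Y,\qquad c_i\ge\frac\alpha e\,[1-h(y_i)]. \tag{13}
$$

So $\Delta$ is, up to constants, a time average of the error in the defect energies.

For the densities, let $\mu$ be the true distribution of $n$, let $\pi$ be the product distribution with means $x$, and let $H=\sum\mu\ln(\mu/\pi)$. We have

$$
\dot\mu=\sum_i(\mu^{(i)}-\mu),\qquad \dot\pi=\sum_i(\pi^{(i)}-\pi),
$$

where the superscript means that site $i$ is redrawn, with probability $p_i(u_i)$ or $p_i(\bar u_i)$ respectively. Joint convexity of relative entropy and the chain rule give

$$
\dot H\le\sum_i\big[H_{-i}-H+\langle d_i\rangle\big].
$$

Here $H_{-i}$ is the relative entropy with site $i$ omitted, and $d_i$ is the relative entropy between the two laws used to redraw it.

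Han's inequality for a product reference measure states that $\sum_i(H-H_{-i})\ge H$ [10]. The quantity $d_i$ is at most its symmetrized version, which equals $\delta_i$ times the increment of $\ln[p_i/(1-p_i)]$. By (6) this logarithm is 1-Lipschitz, so $d_i\le y_i\delta_i$. Thus $\dot H\le-H+D$.

The entropy $H$ is at least the sum of its one-site values. Pinsker's inequality and (10) now yield

$$
2|\langle n\rangle-x|^2\le H(t)\le\Delta(t)+\int_0^te^{-(t-s)}\Delta(s)\,ds. \tag{14}
$$

Thus one thermodynamic quantity, $\Delta$, controls the densities, the defect energies and the whole distribution.

## III. KINETIC EQUATIONS

By Brouwer's theorem, (7) has a steady state,

$$
n_e=p(u_e),\qquad u_e=u_0-Jn_e. \tag{15}
$$

Write $p(\bar u)-n_e=-\Lambda(\bar u-u_e)$, where $\Lambda$ is the diagonal matrix of absolute secant slopes, $0\le\Lambda\le L$. When $J$ is invertible, the modified free energy is

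$$
\tilde F(\bar u)=U(x)-\bar u\cdot x=U_0+\tfrac12(u_0-\bar u)\cdot J^{-1}(u_0-\bar u),
$$

and $\nabla\tilde F=-x$. Substituting $\bar u-u_e=-J(x-n_e)$ into (7), we find

$$
\dot x=\gamma_n(\nabla U-u_e),\qquad \dot{\bar u}=-\gamma_u(\nabla\tilde F+n_e), \tag{16}
$$

$$
\gamma_n=J^{-1}-\Lambda,\qquad \gamma_u=J\gamma_nJ.
$$

For a uniform state $J$ acts as a number, and (16) becomes the pair of equations of [2], with the coefficients and the steady state now determined. The sign before $n_e$ differs from the one printed there, and is fixed by $\nabla\tilde F=-x$. Below we work with (7), which does not require $J^{-1}$.

Consider any solution of $\dot w=(\Lambda J-1)w$ with a time-dependent diagonal matrix $0\le\Lambda\le L$. Since $(2Ka-b)b\le K^2a^2$ for real $a,b$,

$$
\frac{d}{dt}\frac{w\cdot Qw}{2}=-w\cdot Qw+(2Kw-Jw)\cdot\Lambda Jw\le-(1-\kappa)\,w\cdot Qw. \tag{17}
$$

Take $w=x-n_e$. For $\kappa<1$ the steady state is then unique and attracts all solutions exponentially. One-sided contraction conditions of this kind are known for neural networks [11].

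## IV. ERROR OF THE KINETIC EQUATIONS

For a starting time $t_0$, split the fluctuation into response and noise:

$$
\xi=z+\zeta,\qquad \dot z=\delta-z,\quad z(t_0)=0,\qquad d\zeta=-\zeta\,dt+dM. \tag{18}
$$

**Upper bound.** Take $t_0=0$. The $\zeta_i$ are then uncorrelated, with $\langle\zeta_i^2\rangle\le1/2$. The screened noise $r=Q^{-1}J\zeta$ therefore obeys $\langle|r|^2\rangle\le\Gamma/2K$. For $w=z-r$ we have

$$
Qw=2Kz-y,\qquad dw=(\delta-w)\,dt-Q^{-1}J\,dM.
$$

Put $V=\frac12\langle w\cdot Qw\rangle$. Then $V(0)\le\Gamma/8$ and

$$
\dot V=-2V-D+2K\langle(w+r)\cdot\delta\rangle+\tfrac12\sum_iG_{ii}\langle c_i\rangle. \tag{19}
$$

The unbounded matrix $J$ now appears only in the favorable term $-D$ and in $G$. By (3), (11) and the Cauchy–Schwarz inequality, for $0<\epsilon<1/2$,

$$
2K\langle w\cdot\delta\rangle\le2\sqrt{2\kappa VD}\le(1-2\epsilon)D+\frac{2\kappa V}{1-2\epsilon},
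$$

$$
2K\langle r\cdot\delta\rangle\le\sqrt{2\kappa\Gamma D}\le\epsilon D+\frac{\kappa\Gamma}{2\epsilon}.
$$

Adding $\epsilon$ times (10) to (19), we obtain for $X=V+\epsilon\Delta$

$$
\dot X\le-2\Big(1-\frac{\kappa}{1-2\epsilon}\Big)X+\frac12\Big(1+\frac\kappa\epsilon\Big)\Gamma.
$$

Choose $\epsilon=(1-\kappa)/4$ if $\kappa<1$, and $\epsilon=1/4$ otherwise. Integration gives

$$
\Delta(t)\le C_\kappa(t)\,\Gamma,\qquad
C_\kappa(t)=\begin{cases}8(1-\kappa)^{-3},&\kappa<1,\\[2pt] \big[\tfrac12+(2+8\kappa)t\big]e^{4\kappa t},&\kappa\ge1.\end{cases} \tag{20}
$$

**Lower bound.** Let (12) hold on $[t_0,t_0+1]$. Take $t\in[t_0+\frac12,t_0+1]$ and put $I=\int_{t_0}^{t_0+1}D\,ds$. In this part, constants depend only on $K$ and $\alpha$. We use twice the elementary inequality

$$
|b\cdot y|\le\sum_ih(y_i)+|b|^2\qquad\text{if all }|b_i|\le1. \tag{21}
$$

First we bound the response. By (11) and (18), $|z_i|\le1$ and $\langle|z|^2\rangle\le LI$. Since $J_{ii}=0$, we have $\langle\zeta\cdot J\zeta\rangle=2e^{-2(t-t_0)}\Delta(t_0)$. Together with (10), this gives

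$$
\langle2y\cdot z-z\cdot Jz\rangle=\langle\xi\cdot J\xi-\zeta\cdot J\zeta\rangle\le2I.
$$

Applying (21) with $b=z$, and then (13), we get

$$
\langle z\cdot Qz\rangle\le C\,[D(t)+I]. \tag{22}
$$

Next we need a test vector correlated with the noise. The natural choice is a multiple of $Q^{-1}J\zeta$, but its components need not be bounded, as (21) requires. We therefore build the vector gradually and freeze each component when it becomes large. This device is borrowed from the discrepancy walk of Lovett and Meka [12].

For a set $B$ of sites, let $T_B$ be the inverse of the block of $Q$ on the complement of $B$, extended by zeros. Then $T_BQT_B=T_B$.

The matrix $\Sigma_B=Q-QT_BQ$ is a Schur complement. It is supported on $B\times B$, where it lies between $0$ and the corresponding block of $Q$. By (3), $\operatorname{tr}\Sigma_B\le2K|B|$. Put

$$
G^B=JT_BJ=G-JQ^{-1}\Sigma_BQ^{-1}J.
$$

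Since $\|Q^{-1}J\|\le1$,

$$
0\le G^B\le G\le Q,\qquad \operatorname{tr}G^B\ge\Gamma-2K|B|. \tag{23}
$$

So freezing one component costs at most $2K$, however large $\|J\|$ is.

Let $0<\epsilon\le1/4$. Starting from $b(t_0)=0$ and $B=\varnothing$, run

$$
db=\epsilon\,T_BJ\,dM .
$$

As soon as $|b_i|\ge1/2$, add $i$ to $B$, so that this component never moves again. By (3) and (23), for a coordinate vector $\mathbf e_j$,

$$
K|T_BJ\mathbf e_j|^2\le G^B_{jj}\le2K .
$$

Each jump of $b$ thus has length at most $\epsilon\sqrt2<1/2$, and $|b_i|\le1$ at all times. Throughout the interval, the martingale isometry gives

$$
\langle b\cdot Qb\rangle=\epsilon^2\!\int\sum_j\langle c_jG^B_{jj}\rangle\,ds\le\epsilon^2\Gamma,
\qquad
\langle|B|\rangle\le4\langle|b|^2\rangle\le\frac{4\epsilon^2\Gamma}{K}. \tag{24}
$$

Hence $\langle\operatorname{tr}G^B\rangle\ge\Gamma/2$. The same isometry, with (13) and $G^B_{jj}\le2K$, gives

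$$
\langle b\cdot J\zeta\rangle=\epsilon\int_{t_0}^te^{-(t-s)}\sum_j\langle c_jG^B_{jj}\rangle\,ds
\ge\frac{\alpha\epsilon}{e^2}\Big(\frac\Gamma4-\frac{4KI}{\alpha}\Big).
$$

On the other hand, $b\cdot J\zeta=b\cdot y-b\cdot Jz$, and $2|b\cdot Jz|\le b\cdot Qb+z\cdot Qz$ by (3). From (13), (21), (22) and (24),

$$
\langle b\cdot J\zeta\rangle\le\Big(\frac1K+\frac12\Big)\epsilon^2\Gamma+C\,[D(t)+I].
$$

The coefficient of $\Gamma$ is linear in $\epsilon$ in the lower estimate and quadratic in the upper one. Fixing $\epsilon$ small enough, we get $\Gamma\le C[D(t)+I]$. Integration over $t$, followed by (10), gives

$$
\int_{t_0}^{t_0+1}D\,ds\ge c'\,\Gamma,\qquad \Delta(t_0+1)\ge e^{-2}c'\,\Gamma. \tag{25}
$$

We have thus proved the following.

> **Main result.** Let $J$ be any symmetric matrix with zero diagonal and eigenvalues at most $K$. For the dynamics (5) with independent initial sites,
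> $$
> c\,\Gamma\le\Delta(t)\le C_\kappa(t)\,\Gamma,\qquad H(t)\le2C_\kappa(t)\,\Gamma. \tag{26}
> $$
> The upper bounds hold for all $t\ge0$, with $C_\kappa(t)$ given by (20). The lower bound holds for $t\ge1$ if (12) holds on $[t-1,t]$, with $c>0$ depending only on $K$ and $\alpha$.

**Criterion of validity.** Call the kinetic equations asymptotically exact on $[0,\tau]$ if both $\int_0^\tau Y\,dt$ and $\sup_{t\le\tau}H$ are $o(N)$. By (3) and the Cauchy–Schwarz inequality,

$$
\Gamma\le\operatorname{tr}|J|\le\sqrt{\Gamma\operatorname{tr}Q}=\sqrt{2KN\Gamma}.
$$

Fix $K$, $\alpha$ and $\tau\ge1$, and let (12) hold on $[0,\tau]$. Equations (10), (13), (25) and (26) show that the kinetic equations are asymptotically exact **if and only if**

$$
\operatorname{tr}|J|=o(N). \tag{27}
$$

**Steady state.** Let $\kappa<1$ and $x(0)=n_e$. The finite chain is irreducible, so (26) passes to the limit $t\to\infty$. The driven steady state is generally not a Gibbs state of $U$. Still, it lies within relative entropy $16\Gamma/(1-\kappa)^3$ of the product state determined by (15).

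The condition $\kappa<1$ cannot be relaxed. Take $J_{ij}=4/(N-1)$ for $i\ne j$, $u_{0i}=2$, $\theta_i=1$ and $x_i=1/2$. With $K=4$ we have $\kappa=1$ and $\Gamma\le6$. The steady state is the critical Curie–Weiss state, in which $\sum_i\xi_i$ fluctuates on the scale $N^{3/4}$ [13]. Hence $\Delta$ is at least of order $\sqrt N$.

**Sharpness of the entropy bound.** For $R\ge K$, form $J_R$ by replacing each eigenvalue below $-R$ by $-R$. Let $A$ be the off-diagonal part of $J_R$. Since $J_R\ge J$, the diagonal of $J_R$ is nonnegative. Moreover,

$$
\operatorname{tr}J_R=\sum_\lambda(-\lambda-R)_+,\qquad \|A\|\le2R,\qquad \operatorname{tr}A^2\le(2K+R)\Gamma .
$$

For independent centered variables with $|\xi_i|\le1$, the Hanson–Wright estimate [14] states that

$$
\ln\langle e^{\epsilon\,\xi\cdot A\xi}\rangle_\pi\le C_0\epsilon^2\operatorname{tr}A^2\qquad\text{for }0\le\epsilon\|A\|\le c_0,
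$$

with absolute constants. The inequality $\langle f\rangle\le H+\ln\langle e^f\rangle_\pi$ then gives

$$
2c\Gamma\le\langle\xi\cdot J_R\xi\rangle\le\operatorname{tr}J_R+H/\epsilon+C_0\epsilon(2K+R)\Gamma .
$$

Choosing $\epsilon$ small, we conclude that, whenever the lower bound in (26) applies,

$$
H\ge c(K,\alpha,R)\,\Gamma\qquad\text{if}\quad\operatorname{tr}J_R\le c\,\Gamma. \tag{28}
$$

In particular, for bounded $\|J\|$ both $\Delta$ and $H$ are of exact order $\operatorname{tr}J^2$.

**Mean densities.** For bounded $\|J\|$ the mean densities are more accurate than (14) suggests. In this paragraph, constants depend on $K$, $\kappa$ and $\|J\|$, and also on $t$ if $\kappa\ge1$. Put $s_i=\sum_jJ_{ij}^2$ and $\bar\Lambda=\operatorname{diag}|p_i'(\bar u_i)|$. Define the linear noise approximation by

$$
d\eta=(\bar\Lambda J-1)\eta\,dt+dM,\qquad \eta(0)=\xi(0).
$$

Then $\langle\eta\rangle=0$ and

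$$
(J\eta)_i=a(0)\cdot\xi(0)+\int_0^ta(s)\cdot dM(s).
$$

The vector $a$ is deterministic, and (17) gives $|a(s)|^2\le Cs_ie^{-2(1-\kappa)(t-s)}$.

By independence, the first term has fourth moment at most $3|a(0)|^4$. The quadratic variation of the second is at most $\sum_j\int a_j^2\,d\mathcal N_j$, where the $\mathcal N_j$ are the Poisson clocks of the sites. This sum has second moment $(\int|a|^2)^2+\int\sum_ja_j^4$. Burkholder's inequality therefore gives $\langle(J\eta)_i^4\rangle\le Cs_i^2$.

By Taylor's formula and (6), the remainder $\rho=\xi-\eta$ satisfies

$$
\dot\rho=(\Lambda J-1)\rho+f,\qquad |f_i|\le\tfrac18(J\eta)_i^2,\qquad\rho(0)=0,
$$

with a random diagonal matrix $0\le\Lambda\le L$. Applying (17) along each realization, we obtain

$$
|\langle n\rangle-x|^2\le\langle|\rho|^2\rangle\le C\sum_is_i^2. \tag{29}
$$

For $d$ neighbors with couplings of size $1/d$, the root-mean-square error per site is $O(1/d)$. This is the order found in [4] for nonnegative rates and finite times. Here it holds for arbitrary signs and, when $\kappa<1$, for all times.

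## V. CHARGED AND ELASTIC DEFECTS

We return to the opening example. On a periodic cubic lattice with $N=\ell^3$ sites, let

$$
J_{ij}=-q^2\sigma_i\sigma_j\,g_{ij}\qquad(i\ne j).
$$

Here the signs $\sigma_i=\pm1$ are fixed, and $g$ is the lattice Coulomb potential with its zero mode removed. Its diagonal value $g_0$ is bounded in $\ell$. For every arrangement of signs, the eigenvalues of $J$ are $q^2g_0$ and

$$
\lambda_k=q^2(g_0-1/\omega_k),\qquad \omega_k=2\sum_{a=1}^3(1-\cos k_a),\quad k\ne0 .
$$

At fixed $q$, both $\|J\|$ and $N^{-1}\operatorname{tr}J^2$ diverge with $\ell$. Nevertheless, for small $q$ we may take $K=1$, so that $\kappa\le1/4$.

Each term of $\Gamma$ is at most $C[q^4+\min(q^4/k^4,\,q^2/k^2)]$, and summation gives $\Gamma\le CNq^3$. If $q\ell\ge1$, there are at least $cNq^3$ modes with $0<|k|\le2\pi q$, and each has $|\lambda_k|\ge c$. So $\Gamma$ is of exact order $Nq^3$. Similarly, $\operatorname{tr}J_R\le CNq^3R^{-1/2}$, and (28) applies for a fixed large $R$. For nondegenerate solutions we obtain

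$$
c\,Nq^3\le\Delta,\ H\le C\,Nq^3, \tag{30}
$$

uniformly in $\ell\ge1/q$ and $t\ge1$, including the steady state.

Nondegeneracy holds, for instance, for site-independent parameters and initial densities, with equal or alternating signs. In these cases the constant vector is an eigenvector of $J$ with eigenvalue $O(q^2)$. Thus the Debye–Hückel exponent persists during relaxation and under athermal driving.

For elastic defects, take $J_{ij}=J_0(3\cos^2\psi-1)/r^3$ at distances $r\ge r_0\ge1$, and zero otherwise. Here $\psi$ is the angle to a fixed axis. On the full cubic lattice the absolute row sums diverge as $\ln N$.

The Calderón–Zygmund theorem [15] bounds convolution with this truncated kernel on $L^2(\mathbb R^3)$, uniformly in $r_0$. Passing to the lattice changes the kernel by an absolutely summable amount, and deleting sites cannot increase the norm. Hence $\|J\|\le C|J_0|$ on every regular or random subset of the lattice, and $s_i\le CJ_0^2r_0^{-3}$. By (26) and (29), the quantities $\Delta/N$ and $H/N$ and the root-mean-square density error are all $O(r_0^{-3})$.

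## VI. CONCLUDING REMARKS

The symmetric kinetic equations have been derived from a microscopic model, together with their coefficients and their steady state. The maximum principle for the shifted internal energy holds on average, and its deficit measures the error of the equations.

For every interaction with spectrum bounded above, and for nondegenerate rates, this deficit has the order of the ring sum. The usual condition $\operatorname{tr}J^2=o(N)$ is thereby replaced by the necessary and sufficient condition $\operatorname{tr}|J|=o(N)$. The two agree for bounded operator norm, but only the second accounts for screening.

The constants in the upper and lower bounds differ, so the numerical coefficient in (30) is not determined. The proofs use pair interactions and a common attempt frequency. Many-body energies and the hopping of defects are not covered.
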